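# Lepton Flavor Violating Processes with a Dynamical Neutrino Yukawa Coupling

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In the MSSM with degenerate right-handed neutrinos, neutrino data fix the flavor structure of $\mu\to e+\gamma$ when the Casas–Ibarra matrix $R$ is real. This is usually assumed or derived from CP conservation, and a complex $R$ changes the rate by orders of magnitude. We show that the vacuum determines $R$ when the neutrino Yukawa matrix is the expectation value of a chiral superfield and the degeneracy follows from an $SO(3)$ symmetry. The symmetry may be gauged, or global within minimal supergravity. For arbitrary CP phases, $Y_\nu^\dagger Y_\nu$ is then given in closed form, and $R$ is real if the flavon couples universally to the leptons. We derive two-sided bounds on BR$(\mu\to e+\gamma)$ which cover non-universal couplings, the tau Yukawa running and the heavy mass splitting. If these effects total at most 5%, no choice of phases cancels the amplitude for a normal spectrum with $m_1\le30$ meV. We also solve an $SU(3)$ model with non-degenerate heavy neutrinos, where $R=1$ and the heavy masses follow from the light ones.

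## 1 Introduction

Oscillation experiments have measured the three lepton mixing angles and both mass-squared differences [1]. The Dirac phase is still poorly known, and the Majorana phases are unknown. In the charged lepton sector, MEG II has reached BR$(\mu\to e+\gamma)<1.5\times10^{-13}$ [2].

The supersymmetric see-saw connects the two subjects. Even if the soft terms are universal at a high scale, the neutrino Yukawa matrix $Y_\nu$ generates lepton flavor violation (LFV) in the slepton masses [3]. However, the light neutrino mass matrix determines $Y_\nu$ only up to a complex orthogonal matrix $R$ and the heavy masses [4]. In the general see-saw the LFV amplitudes are therefore independent parameters [5].

Kageyama, Kaneko, Shimoyama and Tanimoto [6] took degenerate right-handed neutrinos and a real $R$, and neglected CP violation. They predicted BR$(\mu\to e+\gamma)$ for three light spectra and estimated the effect of a small heavy mass splitting. Later work showed that the reality of $R$ is essential. Its imaginary part can enhance the rate by $10^3$ to $10^6$ for quasi-degenerate neutrinos [7], and it largely spoils the ratios of LFV rates [8]. Running and Majorana phases also matter [9]. In minimal lepton flavor violation [10], predictivity is recovered by imposing CP invariance on the Yukawa sector [11].

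Yukawa couplings have also been treated as fields. Non-supersymmetric potentials with an $O(3)$ symmetry of the right-handed neutrinos were studied in ref. [12]; their natural extrema also fix the light mass matrix, to special patterns. The symmetry was gauged without supersymmetry in ref. [13], where $R$ remains free. A supersymmetric gauged $SO(3)$ was used in ref. [14] to explain the degeneracy.

Here we show that supersymmetry fixes $R$ in such theories, while the light mass matrix and all its phases remain arbitrary. The reason is that a change of $R$ is a complexified $SO(3)$ rotation. The superpotential is blind to it, and the rest of the scalar potential selects one point. The underlying relation between D-flatness and complexified orbits is standard [15]. To our knowledge, its consequences for $R$ and for LFV are new.

Section 2 determines $Y_\nu^\dagger Y_\nu$ in the vacuum. Section 3 gives the bounds on the branching ratios, and section 4 treats two models. Section 5 contains the summary. The longer proofs are in the appendices.

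## 2 LFV in the MSSM with a Neutrino Yukawa Flavon

### 2.1 Yukawa Couplings

We work in the basis of diagonal charged lepton masses. The neutrino superpotential and the light mass matrix are

$$W=\nu^{cT}Y_\nu LH_u+\tfrac12\nu^{cT}M\nu^c,\qquad m=v_u^2\,Y_\nu^TM^{-1}Y_\nu=U^*\hat m\,U^\dagger, \tag{2.1}$$

where $\hat m={\rm diag}(m_1,m_2,m_3)$ and $U$ includes the Majorana phases. For $M=M_R\mathbf 1$ we define

$$X\equiv\frac{v_uY_\nu}{\sqrt{M_R}}=R\sqrt{\hat m}\,U^\dagger,\qquad H\equiv X^\dagger X,\qquad |m|\equiv(m^\dagger m)^{1/2}=U\hat mU^\dagger. \tag{2.2}$$

Thus $X^TX=m$. The formula used in ref. [6] is $H=|m|$. For non-zero masses it holds exactly when $R^\dagger R=1$, that is, when $R$ is real.

We make three assumptions.

1. The $\nu^c$ form a triplet of $SO(3)$, so that $M=M_R\mathbf 1$.
2. The Yukawa matrix is $Y_\nu=\langle\phi\rangle\lambda/\Lambda$. The columns of $\phi$ are three triplets of canonically normalized chiral superfields, and no other $SO(3)$-charged field has an expectation value. The invertible matrix $\lambda$ acts on lepton flavor.
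3. The $SO(3)$ is gauged, or it is global and the soft terms are those of minimal supergravity.

The flavon superpotential $W_F$ may be any $SO(3)$-invariant function of $\phi$ and of singlet fields, with any flavor structure and any phases. Because it is holomorphic, it is also invariant under $\phi\to g\phi$ for complex $g\in SO(3,\mathbb C)$. It can therefore fix $\phi^T\phi$, and hence $m$, but it cannot fix $R$.

The remaining condition is

$$D_A\equiv{\rm tr}\,(T_A\,\phi\phi^\dagger)=0, \tag{2.3}$$

where $T_A$ are the three antisymmetric generators. In the gauged case this is D-flatness. In the global case the soft terms select the same condition, provided $W_F$ leaves no other flat direction (Appendix B).

Eq. (2.3) says that $\phi\phi^\dagger$ is symmetric. With the positive matrix $Z\equiv(\lambda^\dagger\lambda)^{-1}$ it reads

$$XZX^\dagger=X^*Z^TX^T. \tag{2.4}$$

Multiplying by $X^\dagger$ on the left and by $X$ on the right removes $R$:

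$$HZH=m^\dagger Z^Tm. \tag{2.5}$$

Define $m'=(Z^{1/2})^Tm\,Z^{1/2}$. Then eq. (2.5) is $(Z^{1/2}HZ^{1/2})^2=m'^\dagger m'$. A non-negative matrix has only one non-negative square root, so

$$\boxed{\;Y_\nu^\dagger Y_\nu=\frac{M_R}{v_u^2}\;Z^{-1/2}\,|m'|\,Z^{-1/2}.\;} \tag{2.6}$$

This is the central result. For invertible $m$, $H$ is the matrix geometric mean [16] of $Z^{-1}$ and $m^\dagger Z^Tm$.

Such a vacuum exists for every $m$. Indeed, if $m'=U'^*\hat m'U'^\dagger$, then $X=\pm\sqrt{\hat m'}\,U'^\dagger Z^{-1/2}$ satisfies both $X^TX=m$ and eq. (2.4).

Suppose now that the flavon couples universally, $\lambda^\dagger\lambda\propto\mathbf 1$. This is the case when $\phi$ is the Yukawa spurion of minimal lepton flavor violation, or more generally when $L$ and $\phi$ are conjugate irreducible triplets of a flavor group. Eq. (2.6) then gives

$$H=|m|,\qquad R\ \text{real}. \tag{2.7}$$

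No CP symmetry has been used, and the Dirac and Majorana phases may take any values. In the gauged case, eq. (2.7) holds for any flavor-symmetric Kähler potential, not only the canonical one (Appendix A).

### 2.2 LFV in Slepton Masses

We impose universal soft terms $m_0$ and $a_0m_0$ at a scale $M_X$, below which the heavy flavons have decoupled. Appendix B shows that in minimal supergravity the flavons preserve this universality. Except where stated, we work to first order in $Y_\nu^\dagger Y_\nu$ and neglect the electron and muon Yukawa couplings in the running.

It is convenient to normalize $L$ and $H_u$ at the weak scale. The superpotential is not renormalized, so $m$ in eq. (2.1) is the measured matrix. The running coupling is

$$Y_\nu(\mu)=\sqrt{I_0(\mu)}\;Y_\nu\;{\rm diag}\big(1,1,\sqrt{I_\tau(\mu)}\big),\qquad I_\tau(\mu)=\exp\Big[\frac1{8\pi^2}\int_{M_Z}^{\mu}y_\tau^2\,d\ln\mu'\Big], \tag{2.8}$$

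where $I_0$ is the flavor-blind gauge and top contribution. A coupling that is universal at $\Lambda$ therefore corresponds to

$$Z\propto{\rm diag}\big(1,1,I_\tau(\Lambda)\big). \tag{2.9}$$

The tau Yukawa running is thus contained in eq. (2.6). For $y_\tau\le0.33$ (roughly $\tan\beta\lesssim30$) and $\Lambda\le10^{17}$ GeV, one has $I_\tau\le1.05$.

In the leading logarithmic approximation [3],

$$(\Delta m^2_{\tilde L})_{\mu e}=-\frac{(3+a_0^2)m_0^2}{8\pi^2}\,(Y_\nu^\dagger\,\Omega\,Y_\nu)_{\mu e}. \tag{2.10}$$

The $\tau\mu$ element has an extra factor $\sqrt{I_\tau}$. For degenerate masses $\Omega=I_0\ln(M_X/M_R)\,\mathbf 1$.

A non-canonical kinetic term of $\nu^c$ splits the heavy masses, but changes neither $m$ nor eq. (2.3). Passing to the heavy mass basis multiplies $Y_\nu$ on the left by some matrix $B$, so that $\Omega=I_0B^\dagger{\rm diag}[\ln(M_X/M_i)]B$. We therefore allow $\Omega$ to be any positive matrix with eigenvalues in $[\omega_-,\omega_+]$, and write

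$$Y_\nu^\dagger\Omega Y_\nu=\frac{M_R\sqrt{\omega_+\omega_-}}{v_u^2}\,C. \tag{2.11}$$

At fixed superpartner masses, BR$(\mu\to e+\gamma)\propto|C_{\mu e}|^2$ in the mass insertion approximation.

## 3 Analyses of Branching Ratios

Let $z\ge1$ be the ratio of the largest to the smallest eigenvalue of $Z$. In Appendix C we prove the matrix inequality

$$z^{-1/2}|m|\le H\le z^{1/2}|m|. \tag{3.1}$$

The eigenvalues of $R^\dagger R$ are $1$ and $e^{\pm2r}$, where $r$ is the imaginary angle of $R$. Eq. (3.1) says that $r\le\frac14\ln z$. A large imaginary angle thus requires a hierarchical $\lambda$.

All departures from the ideal case can be collected in one parameter,

$$\xi\equiv e^{2\eta}\equiv z\,\frac{\omega_+}{\omega_-}.$$

For any two flavors we then obtain (Appendix C)

$$\big|\,C_{\alpha\beta}-|m|_{\alpha\beta}\cosh\eta\,\big|\le\sinh\eta\,\sqrt{|m|_{\alpha\alpha}|m|_{\beta\beta}}. \tag{3.2}$$

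The matrix $|m|$ does not depend on the Majorana phases.

### 3.1 $\mu\to e+\gamma$

Put $c=|m|_{\mu e}$ and $w=\sqrt{|m|_{ee}|m|_{\mu\mu}}$. In the standard parametrization,

$$c=c_{13}\big[s_{12}c_{12}c_{23}(m_2-m_1)+s_{13}s_{23}e^{i\delta}(m_3-c_{12}^2m_1-s_{12}^2m_2)\big]. \tag{3.3}$$

Let BR$_0$ be the branching ratio obtained with $C_{\mu e}=c$, as in ref. [6]. Eq. (3.2) gives

$$\Big[\max\Big(0,\ \cosh\eta-\frac{w}{|c|}\sinh\eta\Big)\Big]^2\le\frac{{\rm BR}(\mu\to e+\gamma)}{{\rm BR}_0}\le\Big(\cosh\eta+\frac{w}{|c|}\sinh\eta\Big)^2. \tag{3.4}$$

In particular, the amplitude cannot vanish if

$$\xi<\xi_c\equiv\frac{w+|c|}{w-|c|}. \tag{3.5}$$

Table 1 evaluates these formulas at the best-fit angles and mass splittings of ref. [1] (Appendix D). The entries cover all values of the three CP phases.

| Spectrum | Lightest mass | $\lvert c\rvert$ | $w$ at most | $\xi_c$ at least | $\lvert C_{\mu e}\rvert$ for $\xi\le1.05$ |
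|---|---|---|---|---|---|
| Normal | 0 | 2.04 – 7.71 | 10.1 | 1.51 | 1.79 – 7.95 |
| Normal | 10 | 3.06 – 5.17 | 19.1 | 1.38 | 2.59 – 5.64 |
| Normal | 30 | 2.47 – 3.28 | 36.9 | 1.14 | 1.57 – 4.18 |
| Inverted | 0 | 5.25 – 5.71 | 33.5 | 1.37 | 4.43 – 6.53 |
| Quasi-degenerate | 300 | 0.38 – 0.47 | 302 | 1.002 | 0 – 7.9 |

**Table 1:** Bounds on the $\mu\to e+\gamma$ amplitude. Masses, $c$, $w$ and $C_{\mu e}$ are in meV.

Appendix D extends the lower bound to the whole interval of masses:

$$|C_{\mu e}|\ge1.57\ {\rm meV}\qquad(\text{normal ordering},\ 0\le m_1\le30\ {\rm meV},\ \xi\le1.05). \tag{3.6}$$

For orientation, we use the estimate ${\rm BR}\simeq\alpha^3|\Delta m^2_{\tilde L}|^2\tan^2\beta/(G_F^2m_S^8)$ [7], where $m_S$ is a typical superpartner mass. Take $m_S=m_0=1$ TeV, $a_0=0$, $\tan\beta=10$, $M_R=10^{14}$ GeV, $M_X=2\times10^{16}$ GeV and $I_0\simeq1$. Eq. (3.6) then corresponds to a branching ratio of about $3\times10^{-13}$, comparable to the MEG II limit.

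At $\xi=1$, the table reproduces the suppression of the quasi-degenerate rate by about two orders of magnitude that was found in ref. [6]. It now holds in the presence of CP violation. Eq. (3.4) guarantees it only for $\xi-1$ of order $10^{-3}$, however, whereas the predictions for hierarchical spectra are stable.

### 3.2 Non-degeneracy Effect of $M_R$

For $z=1$, eq. (3.4) is optimal: every value in the interval is attained by some $\Omega$ (Appendix C).

This settles the effect of a mass splitting at real $R$, which was estimated in ref. [6]. There $M=M_R\,{\rm diag}(1,1+\varepsilon_2,1+\varepsilon_3)$, and the logarithm is kept fixed. In our notation this means $X=\sqrt{\hat m}\,U^\dagger$ and $\Omega\propto R^T(M/M_R)R$. For real $U$ and $0\le\varepsilon_2\le\varepsilon_3$, the extremal $\Omega$ of Appendix C is of this form. Hence

$$\max_R\frac{{\rm BR}(\text{non-degenerate})}{{\rm BR}(\text{degenerate})}=\Big[1+\frac{\varepsilon_3}{2}\Big(1+\frac{w}{|c|}\Big)\Big]^2. \tag{3.7}$$

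The inputs of ref. [6] are $m_1=0.3$ eV, $s_{12}=0.6$, $s_{23}^2=1/2$, $s_{13}=0.2$, $\delta=0$, $\Delta m^2_{\rm atm}=3\times10^{-3}\,{\rm eV}^2$, $\Delta m^2_\odot=7\times10^{-5}\,{\rm eV}^2$ and $\varepsilon_3=0.01$. They give $c=0.726$ meV and $w=301$ meV. The maximal enhancement is then 9.5, rather than the 5.5 estimated there.

For these inputs the real amplitude also takes both signs as $R$ runs over the connected group $SO(3)$. The minimal branching ratio is therefore zero.

### 3.3 $\tau\to\mu+\gamma$

An off-diagonal element of a Hermitian matrix is at most half the spread of its eigenvalues. Under the conditions of eq. (3.6), eq. (3.2) thus gives

$$|C_{\tau\mu}|\le\tfrac12(m_3-m_1)\cosh\eta+m_3\sinh\eta\le26.6\ {\rm meV}.$$

We take a common loop function for the three flavors, $I_\tau\le1.05$ and BR$(\tau\to e\nu\bar\nu)=0.178$. Then

$${\rm BR}(\tau\to\mu+\gamma)<55\,{\rm BR}(\mu\to e+\gamma)<9\times10^{-12}. \tag{3.8}$$

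There is also a bound that needs neither the leading logarithm nor the mass insertion approximation. Take $z=1$ and real universal soft terms, and work to first order in the charged lepton Yukawa couplings. By eq. (2.7), $Y_\nu$ and $M$ can be made real and diagonal in the neutrino mass basis. Without the charged lepton Yukawa couplings, the theory then conserves CP and a parity for each generation. To all orders in $Y_\nu$, the dipole matrix is therefore the charged lepton mass matrix times

$$A=U\,{\rm diag}(F_1,F_2,F_3)\,U^\dagger,\qquad F_i\ \text{real}.$$

Let $F_i$ be the largest and $F_k$ the smallest eigenvalue, and let $j$ be the third index. With $p_l=U_{\mu l}U_{el}^*$, unitarity gives $A_{\mu e}=(F_i-F_k)p_i+(F_j-F_k)p_j$. Hence

$${\rm Im}(A_{\mu e}p_j^*)=\pm J\,(F_i-F_k),$$

where $J$ is the Jarlskog invariant. Since $|p_j|\le\frac12$ and $|A_{\tau\mu}|\le\frac12(F_i-F_k)$, we find $|A_{\mu e}|\ge4|J||A_{\tau\mu}|$. Neglecting final lepton masses and using $J=0.0336\sin\delta$ [1],

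$${\rm BR}(\tau\to\mu+\gamma)\le\frac{0.178}{16J^2}\,{\rm BR}(\mu\to e+\gamma)\simeq\frac{10}{\sin^2\delta}\,{\rm BR}(\mu\to e+\gamma). \tag{3.9}$$

This holds for any light spectrum and any superpartner masses. Lower limits of a related kind, for specified functions $F_i$, were discussed in ref. [17].

## 4 Typical models

### 4.1 $SO(3)$ model - Degenerate type

A complete flavon sector is obtained from a symmetric matrix $\Xi$ of singlets:

$$W_F={\rm tr}\,\big[\Xi\,(\phi^T\phi-S)\big]. \tag{4.1}$$

For any invertible complex symmetric $S$, the F-terms give $\phi^T\phi=S$ and $\Xi=0$. Every invertible $m$ is therefore realized. Twelve of the fifteen chiral fields become massive. If the $SO(3)$ is gauged, which causes no anomaly, the other three are eaten.

Let the coupling $\lambda$ distinguish only the third family, so that $Z={\rm diag}(1,1,\zeta)$. This includes eq. (2.9). Linearizing eq. (2.5) in the mass basis gives

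$$H_{\mu e}=c-2i(\zeta-1)\sum_{i,j}U_{\mu i}U_{ej}^*\,\frac{m_im_j}{m_i+m_j}\,{\rm Im}(U_{\tau i}^*U_{\tau j})+O\big((\zeta-1)^2\big). \tag{4.2}$$

The correction depends on the Majorana phases and grows with the mass scale, as found for the running in ref. [9].

When the lightest neutrino is massless, there is an elementary formula for every $\zeta$. Let $u$ be its column of $U$, and let $m_a,m_b$ be the other masses. By eq. (2.6), $Hu=0$. Eq. (2.5) therefore reduces to the plane orthogonal to $u$, with $Z$ replaced by $Z_2=\Pi Z\Pi$, where $\Pi=1-uu^\dagger$.

A positive $2\times2$ matrix $T$ has the square root $(T+\sqrt{\det T})/({\rm tr}\,T+2\sqrt{\det T})^{1/2}$. Applying this to $T=Z_2^{1/2}m^\dagger Z^Tm\,Z_2^{1/2}$ gives

$$H=\frac{m^\dagger Z^Tm+m_am_b\,(\Pi\,{\rm tr}Z_2-Z_2)}{N},\qquad N^2=\sum_{\alpha,\beta}Z_{\alpha\alpha}Z_{\beta\beta}|m_{\alpha\beta}|^2+2m_am_b\big[\zeta+(1-\zeta)|u_\tau|^2\big].$$

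The $\mu e$ element of $\Pi\,{\rm tr}Z_2-Z_2$ is $-\zeta u_\mu u_e^*$, so

$$H_{\mu e}=\frac{m_{e\mu}^*m_{ee}+m_{\mu\mu}^*m_{\mu e}+\zeta\,(m_{\tau\mu}^*m_{\tau e}-m_am_b\,u_\mu u_e^*)}{N}. \tag{4.3}$$

At $\zeta=1$ one has $N=m_a+m_b$, and this reduces to $c$.

### 4.2 $SU(3)$ model - Non-degenerate type

The mechanism does not require degenerate heavy masses. Enlarge the group to $SU(3)$ and take $M=h\langle\Sigma\rangle$. The flavons transform as $\phi\to g\phi$ and $\Sigma\to g\Sigma g^T$, and $\nu^c$ is an antitriplet. The superpotential

$$W_F={\rm tr}\,\big[\Xi\,(\phi^T{\rm adj}\Sigma\;\phi-S)\big]+\Xi_0(\det\Sigma-s),$$

with suitable mass scales understood, fixes $m$ and $\det M$ to arbitrary non-singular values. If the group is gauged, nine additional antitriplets cancel the anomaly. They obtain masses from $\Sigma$ and can be separated from the leptons by a parity.

We take $Z\propto\mathbf 1$. The kinetic terms are proportional to ${\rm tr}\,Y_\nu Y_\nu^\dagger+\frac b2{\rm tr}\,MM^\dagger$ with $b>0$. The eight conditions $D_A=0$ become

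$$Y_\nu Y_\nu^\dagger+b\,MM^\dagger=d\,\mathbf 1 \tag{4.4}$$

for some $d>0$. In the basis of diagonal $M$, the matrix $Y_\nu Y_\nu^\dagger$ is then diagonal. Hence $Y_\nu={\rm diag}(y_i)V^\dagger$ with $V$ unitary. Eq. (2.1) gives $V=U$ and $m_i=v_u^2y_i^2/M_i$, where each heavy state is labeled by its light partner.

Thus $R=1$. This structure, known as form dominance [18], arises here without a discrete symmetry or any condition on $U$.

Eq. (4.4) now reads $bM_i^2+m_iM_i/v_u^2=d$. With $M_*=\sqrt{d/b}$ and $m_*=2v_u^2bM_*$, its solution is

$$M_i=M(m_i),\qquad M(x)=M_*\Big(\sqrt{1+x^2/m_*^2}-x/m_*\Big). \tag{4.5}$$

The product $M_1M_2M_3$ increases from zero to infinity with $d$, so a solution exists for every $\det M\ne0$. The spectrum interpolates between degenerate masses for $m_i\ll m_*$ and $M_i\propto1/m_i$ for $m_i\gg m_*$.

Apart from the flavor-blind factor $I_0$, the amplitude is

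$$v_u^2(Y_\nu^\dagger\Omega Y_\nu)_{\mu e}=(f_2-f_1)p_2+(f_3-f_1)p_3, \tag{4.6}$$

where $f_i=f(m_i)$, $f(x)=xM(x)\ell(x)$ and $\ell(x)=\ln[M_X/M(x)]$. We assume $\ell\ge1$ over the spectrum. Setting $x=m_*\sinh t$ gives $M=M_*e^{-t}$ and

$$f'(x)=M_*\,\frac{\ell e^{-2t}+\frac12(1-e^{-2t})}{\cosh t}.$$

The numerator is at least $e^{-t}\cosh t$, and its $t$-derivative is $-2(\ell-1)e^{-2t}\le0$. Hence $f$ is concave and $f'\ge M_{\min}$, the lightest heavy mass.

For normal ordering, we take the component of eq. (4.6) perpendicular to $p_2$ in the complex plane. For inverted ordering, we use the triangle inequality together with concavity, which gives $(f_2-f_1)/(m_2-m_1)\le(f_1-f_3)/(m_1-m_3)$. The result is

$$\frac{v_u^2\,|(Y_\nu^\dagger\Omega Y_\nu)_{\mu e}|}{M_{\min}}\ge\begin{cases}(m_3-m_1)\,|J|/|p_2| & \text{(normal)},\\[2pt] (m_1-m_3)|p_3|-(m_2-m_1)|p_2| & \text{(inverted)}.\end{cases} \tag{4.7}$$

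For a nearly massless lightest neutrino, the right-hand side exceeds $4.6\,|\sin\delta|$ meV and $5.1$ meV, respectively. These bounds hold for every $m_*$, however large the heavy hierarchy.

## 5 Summary and Discussions

We have determined the matrix $R$ from the vacuum of a supersymmetric see-saw with a dynamical Yukawa coupling. With an $SO(3)$ symmetry of the right-handed neutrinos, $Y_\nu^\dagger Y_\nu$ is given by eq. (2.6). For a universal flavon coupling, the formula of ref. [6] follows without assuming a real $R$ or CP conservation. The three high-energy phases that dominate the rates in refs. [7, 8] are then zero in the vacuum.

Eq. (3.4) bounds the combined effect of non-universality, running and mass splitting, and it is optimal for the splitting. The $SU(3)$ model extends the prediction to non-degenerate heavy neutrinos.

These results concern the class of theories defined in sections 2.1 and 4.2, not an arbitrary see-saw. Some control of $\lambda$ is necessary, since the choice $Z=(X^\dagger X)^{-1}$ makes any invertible $X$ a solution of eq. (2.4). Like ref. [6], we also assume universal soft terms. The numbers are evaluations of closed formulas at best-fit inputs and carry no experimental errors.

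The framework can be falsified. Under the conditions of section 3.3, $\tau\to\mu+\gamma$ lies more than three orders of magnitude below the present limit of $4.2\times10^{-8}$ [19]. Its observation at Belle II would exclude that case for every choice of the CP phases.

## Appendix A: General Kähler Potential

Let the $SO(3)$ be gauged and $m$ be invertible. Let $K(X)$ be a gauge-invariant Kähler potential with a positive metric in a ball ${\rm tr}X^\dagger X\le{\rm const}$ containing the vacuum. Assume that $K$ is invariant under

$$X\to XS_\sigma,\qquad S_\sigma=U\sigma U^\dagger,$$

for the four diagonal sign matrices $\sigma$ of unit determinant. This is true if $K$ is $SU(3)_L$ symmetric, or if $m$ is its only source of flavor breaking. We show that $R$ is real.

By the polar decomposition, every solution of $X^TX=m$ is $X=Oe^{iA}X_0$. Here $X_0=\pm\sqrt{\hat m}\,U^\dagger$, $O\in SO(3)$, and $A$ is real and antisymmetric. Put $k(A)=K(e^{iA}X_0)$.

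Since $\sigma X_0=X_0S_\sigma$, we have $k(\sigma A\sigma)=k(A)$. The four matrices $\sigma A\sigma$ sum to zero, so the gradient of $k$ vanishes at $A=0$. Thus $X_0$ is D-flat.

Now fix $A\ne0$. By gauge invariance, $K(e^{isA}X_0)$ depends only on the real part $t$ of the complex variable $s$. Its Laplacian in $s$ is four times the squared Kähler norm of the non-zero vector $iAe^{isA}X_0$. Hence $k(tA)$ is strictly convex in $t$, and its derivative is positive for $t>0$. Applied to the canonical potential, the same argument shows that the path $0\le t\le1$ stays in the ball.

The derivative at $t=1$ is proportional to the D-term of the generator $iA$ at the point $e^{iA}X_0$. That point is therefore not D-flat, and the vacuum must have $A=0$. The convexity argument is that of Kempf and Ness [15].

## Appendix B: Vacuum in Minimal Supergravity

For canonical fields $\varphi_i$, the tree-level potential of minimal supergravity in the flat limit is

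$$V=\sum_i\big|\partial_iW+m_0\varphi_i^*\big|^2+(a_0-3)m_0(W+W^*), \tag{B.1}$$

plus D-terms if the group is gauged. We integrate out the heavy fields by the method of ref. [20].

Assume that the F-flat points of $W_F$ form, locally, one orbit of the complexified group, with $W_F=0$ on it. Assume also that all transverse directions are heavy, so that the kernel of the Hessian $W_{ij}$ is the tangent space $\mathcal T$ of the orbit. The models of section 4 satisfy these conditions.

Write $\varphi=\varphi_0+\delta\varphi$, with $\varphi_0$ on the orbit and $\delta\varphi=O(m_0)$. Then $W_F=O(m_0^2)$ and

$$V=\sum_i\big|(W_{ij}\delta\varphi_j)^*+m_0\varphi_{0i}\big|^2+O(m_0^3).$$

Because $W_{ij}$ is symmetric with kernel $\mathcal T$, the vector $(W_{ij}\delta\varphi_j)^*$ ranges over the orthogonal complement of $\mathcal T$. Minimizing over $\delta\varphi$ leaves

$$V_{\rm eff}=m_0^2\,\|\Pi_{\mathcal T}\,\varphi_0\|^2+O(m_0^3), \tag{B.2}$$

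where $\Pi_{\mathcal T}$ projects on $\mathcal T$.

The space $\mathcal T$ is spanned by the vectors $T_A\varphi_0$. The leading term of eq. (B.2) is therefore non-negative, and it vanishes exactly when all $D_A=\varphi_0^\dagger T_A\varphi_0$ vanish. Such points exist by sections 2.1 and 4.2. This proves eq. (2.3) for a global symmetry, up to corrections of order $m_0$ divided by the heavy flavon masses.

At the minimum, $\partial_iW_F+m_0\varphi_i^*$ vanishes at order $m_0$. These are the quantities through which the flavons would shift the trilinear soft terms of the light fields in eq. (B.1). In the gauged case no D-term is induced at order $m_0^2$, because eq. (B.2) is stationary at the D-flat point. The soft terms of the light fields thus remain universal.

## Appendix C: Matrix Inequalities

We take $m$ invertible. The singular case follows by continuity of eq. (2.6).

**Proof of eq. (3.1).** Put $P=R^\dagger R$, $Z_m=U^\dagger ZU$ and $G=\sqrt{\hat m}\,Z_m\sqrt{\hat m}$. Since $U^\dagger HU=\sqrt{\hat m}\,P\sqrt{\hat m}$, eq. (2.5) becomes $PGP=G^T$. Let $Px=qx$ and $y=\sqrt{\hat m}\,x$. Then

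$$q^2=\frac{x^\dagger G^Tx}{x^\dagger Gx}=\frac{y^\dagger Z_m^Ty}{y^\dagger Z_my}\in[z^{-1},z],$$

because $Z_m^T$ and $Z_m$ have the same eigenvalues. Hence $z^{-1/2}\le P\le z^{1/2}$, which is eq. (3.1).

**Proof of eq. (3.2).** We have $\omega_-H\le X^\dagger\Omega X\le\omega_+H$. Together with eq. (3.1), this gives $e^{-\eta}|m|\le C\le e^{\eta}|m|$. Therefore

$$C-|m|\cosh\eta=\sinh\eta\;|m|^{1/2}\,Q\,|m|^{1/2},\qquad\|Q\|\le1.$$

The Cauchy–Schwarz inequality now gives eq. (3.2). This step is a form of Wielandt's inequality [16].

**Optimality for $z=1$.** Let $x_\mu$ and $x_e$ be the muon and electron columns of $X$. Then $x_\mu^\dagger x_e=c=|c|e^{i\theta}$ and $\|x_\mu\|\|x_e\|=w$. The unit vectors $e^{i\theta}x_\mu/\|x_\mu\|$ and $x_e/\|x_e\|$ have a real inner product, so a Hermitian reflection $Q$ exchanges them. For $-1\le t\le1$, the matrix

$$\Omega=\sqrt{\omega_+\omega_-}\,(\cosh\eta+t\,Q\sinh\eta)$$

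has its eigenvalues in $[\omega_-,\omega_+]$. It gives

$$C_{\mu e}=e^{i\theta}\,(|c|\cosh\eta+t\,w\sinh\eta),$$

which covers the whole interval in eq. (3.4).

If $X$ is real, so is $Q$. The eigenvalue of $\Omega$ on the vector orthogonal to $x_\mu$ and $x_e$ does not affect $C_{\mu e}$, and it can be assigned to the intermediate heavy mass. This proves eq. (3.7).

## Appendix D: Numerical Inputs

We use the best-fit values of ref. [1] in the variant "with ATM-IC23".

| | $s_{12}^2$ | $s_{23}^2$ | $s_{13}^2$ | $\Delta m^2_{21}$ (meV$^2$) | $\Delta m^2_{3\ell}$ (meV$^2$) |
|---|---|---|---|---|---|
| Normal | 0.3039 | 0.480 | 0.02240 | 74.51 | 2514 |
| Inverted | 0.3034 | 0.553 | 0.02245 | 74.38 | −2526 |

Here $\ell=1$ for normal and $\ell=2$ for inverted ordering. The extremes of $|c|$ occur at $\delta=0$ and $\pi$, and $w$ is largest at $\delta=\pi$.

For normal ordering, eq. (3.3) gives

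$$c_{\min}\equiv\min_\delta|c|=0.1025\,(m_3-m_1)-0.3591\,(m_2-m_1).$$

Its derivative with respect to $m_1$ is $0.3591(1-m_1/m_2)-0.1025(1-m_1/m_3)$. The ratio

$$\frac{1-m_1/m_2}{1-m_1/m_3}=\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\,\frac{m_3(m_3+m_1)}{m_2(m_2+m_1)}$$

decreases with $m_1$. Hence $c_{\min}$ first rises and then falls, and its minimum on any interval is at an endpoint. Also, $w$ increases with $m_1$.

For $\xi\le1.05$ we have $\sinh\eta\le0.0244$. On $0\le m_1\le10$ meV this gives $|C_{\mu e}|\ge2.04-0.0244\times19.1$ meV. On $10\le m_1\le30$ meV it gives $|C_{\mu e}|\ge2.477-0.0244\times36.9$ meV. Both exceed 1.57 meV, which proves eq. (3.6).
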